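\documentclass[11pt,oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\mathbf{d}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{EXACT ORLICZ CONDITIONS FOR EXISTENCE AND FOR UNIQUENESS OF BROWNIAN MOTION WITH TIME-DEPENDENT DRIFT ON THE LINE}
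\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider Brownian motion on the line with a drift that belongs to an Orlicz class $L^\Phi$, uniformly in time. Every such drift admits a solution if and only if $\Phi(s)/(s\log s)\to\infty$. Uniqueness holds for every such drift if and only if $\int^\infty \dx s/\Phi(s)<\infty$. Between these thresholds, a canonical strong solution can coexist with a solution of different law. Both counterexamples come from one renormalization step. This step also shows that a single moving pulse, of height $H$ and width of order $1/(H\log H)$, can imitate any smooth compactly supported drift.
\end{abstract}

\section{Introduction}

A Brownian perturbation can make a differential equation well posed even when its vector field is far too irregular for the classical theory. On the line, the basic model is
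\begin{equation}\label{sde}
X(t)=x+\int_0^t b(s,X(s))\,\dx s+W(t),\qquad 0\le t\le 1 .
\end{equation}
If $b$ does not depend on time, its integrability already yields a pathwise unique strong solution; see Le Gall (1984) and Engelbert and Schmidt (1991). For time-dependent drifts, Zvonkin (1974) and Veretennikov (1981) treated the bounded case. Krylov and R\"ockner (2005) treated $b\in L^q_tL^p_x$ in dimension $d$, with $p\ge2$ and $d/p+2/q<1$.

Much subsequent work concerns the scale-invariant endpoint $L^\infty_tL^d_x$. For $d\ge3$, R\"ockner and Zhao (2023) construct a weak solution, unique in a natural class, when the drift is small in this space or belongs to $C([0,1];L^d)$. Kinzebulatov (2025) does so for drifts that are small in a parabolic Morrey class of any exponent larger than one. Luo and Zhao (2026) show that strong solvability can fail for divergence-free endpoint drifts when no smallness is assumed. These results do not reach dimension one, where the endpoint space is $L^\infty_tL^1_x$. This space also lies on the border of the existence theory. The theorem of Krylov (2020) requires the two norms in the opposite order. Butkovsky and Gallay (2023) obtain strong solutions on the line for $1/p+1/q<1$ and counterexamples for $1/p+1/q>1$, and do not treat the case of equality. Some drifts close to the endpoint satisfy conditions of Kato type, as in Bass and Chen (2003) and Jin (2017). To our knowledge, the amount of spatial integrability that \eqref{sde} really needs has not been determined.

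We determine it here, over the whole scale of Orlicz classes. Existence and uniqueness turn out to have different thresholds. Uniqueness holds exactly as far as a Kato-type argument carries it. Existence persists beyond that range, and breaks down precisely at $L\log L$.

The mechanism is a relative of the stochastic Stokes drift of Jansons and Lythe (1998). A pulse of mass $m$ pushes particles to its right. If the pulse then moves to the right, it meets these particles again, and acts like a wider pulse of mass $m+cm^2$. We show that this gain can be realized at a \emph{fixed} ratio of scales. After about $1/m$ repetitions, at a cost $e^{C/m}$ in height, the effective mass is of order one. This is the source of the logarithm.

\medskip\noindent
{\bf Overview:} Section~\ref{S:setup} fixes the setting and states the two criteria. Section~\ref{S:reg} proves that they are sufficient. Section~\ref{S:pulse} develops the renormalization step and the approximation of smooth drifts by a single pulse. Section~\ref{S:counter} uses these tools to prove that the criteria are necessary.

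\section{Setup, notation, and examples}\label{S:setup}

\subsection{Drifts and solutions}

A \emph{drift} is a Borel function $b:[0,1]\times\R\to\R$. We write $b(t)=b(t,\cdot)$ and
$$\|b\|:=\sup_{t}\int_\R|b(t,x)|\,\dx x .$$
We fix a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes only at the origin, and set
$$\B_\Phi:=\Big\{b:\ \|b\|<\infty,\ \ \sup_t\int_\R\Phi(|b(t,x)|)\,\dx x<\infty\Big\}.$$

\begin{defn}
A \emph{solution} of \eqref{sde} is a continuous adapted process $X$, on a filtered probability space carrying a Brownian motion $W$, such that almost surely $\int_0^1|b(t,X(t))|\,\dx t<\infty$ and \eqref{sde} holds. It is \emph{strong} if it is adapted to the completed filtration of $W$. It is \emph{regular} if the function $t\mapsto\E|b(t,X(t))|$ belongs to $L^p(0,1)$ for some $p>1$. \qed
\end{defn}

\subsection{Preview of results}

\begin{thm}[{\bf Existence}]\label{T:ex}
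Consider the condition
\begin{equation}\label{E}
\lim_{s\uparrow\infty}\frac{\Phi(s)}{s\log s}=\infty .
\end{equation}
\begin{enumerate}[(i)]
\item If \eqref{E} holds, then \eqref{sde} has a regular strong solution for all $b\in\B_\Phi$ and $x\in\R$. This solution is unique among regular solutions, both pathwise and in law.
\item If \eqref{E} fails, there is a nonnegative $b\in\B_\Phi$ for which \eqref{sde} has no solution, from any starting point and on any interval $[0,T]$ with $T>0$. This drift can be chosen smooth for $t>0$, in $C([0,1];L^1(\R))$, and with $\|b\|$ arbitrarily small.
\end{enumerate}
\end{thm}

\begin{thm}[{\bf Uniqueness}]\label{T:un}
Consider the condition
\begin{equation}\label{U}
\int_1^\infty\frac{\dx s}{\Phi(s)}<\infty .
\end{equation}
\begin{enumerate}[(i)]
\item If \eqref{U} holds, then so does \eqref{E}, and for $b\in\B_\Phi$ every solution of \eqref{sde} is regular. Thus pathwise uniqueness and uniqueness in law hold without restriction.
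\item If \eqref{U} fails, there are a nonnegative $b\in\B_\Phi$ and $x\in\R$ for which \eqref{sde} has a regular strong solution, as well as a second solution with a different law.
\end{enumerate}
\end{thm}

\begin{example}
Suppose $\Phi(s)=s(\log s)^\gamma$ for large $s$. Then existence for all drifts in $\B_\Phi$ holds exactly when $\gamma>1$, and so does uniqueness. Suppose instead that $\Phi(s)=s\log s\,(\log\log s)^\gamma$ for large $s$. Then existence holds exactly when $\gamma>0$, but uniqueness exactly when $\gamma>1$. \qed
\end{example}

\begin{rem}[Higher dimensions]
With $b$ as in Theorem~\ref{T:ex}(ii), the field $(b(t,x_1),0,\dots,0)$ on $\R^d$ admits no solution. Its parabolic Morrey norm of exponent one is at most $C_d\|b\|$. Hence the exponent in Kinzebulatov (2025) cannot be lowered to one. \qed
\end{rem}

\begin{rem}[Discontinuous dispersions]
Let $\mathfrak s$ be left-continuous, locally of finite variation, and bounded away from zero and infinity. Karatzas and Ruf (2016) study equations with right-hand side $\mathfrak s(X)[\dx W+b(t,X)\dx t]$ plus a local time term that plays the role of a Stratonovich correction. Their Lamperti-type change of variable $y=\int_0^x\dx z/\mathfrak s(z)$ reduces such an equation to the form \eqref{sde}. It is bi-Lipschitz, so it preserves $\B_\Phi$. Conditions \eqref{E} and \eqref{U} are therefore the exact criteria for those equations as well. \qed
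\end{rem}

\section{Regular solutions}\label{S:reg}

For $f\in L^1(\R)$ with decreasing rearrangement $f^*$, and for a drift $b$, we put
$$\omega_f(r):=\sup_{|E|\le r}\int_E|f|=\int_0^rf^*(u)\,\dx u,\qquad \delta_b(r):=\sup_t\int_0^r\omega_{b(t)}(u)\,\frac{\dx u}{u}.$$
The ratio $\omega_f(r)/r$ is nonincreasing. Consequently, for $0<r\le1$,
\begin{equation}\label{delta}
\omega_{b(t)}(r)\le\delta_b(r),\qquad \delta_b(1)\le\delta_b(r)+\|b\|\log(1/r).
\end{equation}

\begin{prop}\label{P:reg}
Suppose that $\|b\|<\infty$ and $\delta_b(0+)=0$. Then for every $x$ the equation \eqref{sde} has a regular strong solution $X$, unique among regular solutions, pathwise and in law. Moreover,
\begin{equation}\label{apriori}
\E\int_0^1|b(t,X(t))|\,\dx t\le C\|b\|,
\end{equation}
where $C$ depends only on upper bounds for $\|b\|$ and for the function $\delta_b$.
\end{prop}

\subsection{Basic estimates}

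Let $g_t$ be the centered Gaussian density with variance $t$, let $G_t$ denote convolution with $g_t$, and set
$$h_t(z):=-g_t'(z)=(z/t)\,g_t(z).$$
Consider a process $Z=x+\int_0^\cdot\beta(s)\,\dx s+W$, with $\beta$ progressively measurable and $n_Z(t):=\E|\beta(t)|$ integrable. Put $\mu_t(\dx y):=\E[\beta(t);Z(t)\in\dx y]$. It\^o's formula for $G_{t-s}f(Z(s))$ gives
\begin{equation}\label{duh}
\E f(Z(t))=G_tf(x)+\int_0^t\!\!\int_\R(G_{t-s}f')(y)\,\mu_s(\dx y)\,\dx s,\qquad f\in C^1_b(\R).
\end{equation}
Thus, for almost every $t$, the variable $Z(t)$ has the density
\begin{equation}\label{dens}
\rho_t=g_t(\cdot-x)+\int_0^th_{t-s}*\mu_s\,\dx s .
\end{equation}
Cutting the line into intervals of length $\sqrt s$, we obtain a constant $C_0$ such that
$$\int_\R|f(z)h_s(z-y)|\,\dx z\le C_0\,\omega_f(\sqrt s)/s$$
for all $f$, $y$ and $s$. For a drift $f$ and $n\ge0$ we therefore define
$$\K_fn(t):=C_0\int_0^t\frac{\omega_{f(t)}(\sqrt s)}{s}\,n(t-s)\,\dx s,$$
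and deduce from \eqref{dens} that
\begin{equation}\label{kry}
\E|f(t,Z(t))|\le\|f\|\,t^{-1/2}+\K_fn_Z(t)\qquad\text{for almost every }t.
\end{equation}
Let $\widehat n(t):=\sup_{0<s\le t}s^{-1}\int_{t-s}^tn$ be the one-sided maximal function. The kernel of $\K_f$ is nonincreasing in $s$, so for $0<r\le 1$ we have
\begin{equation}\label{max}
\K_fn(t)\le2C_0\,\delta_f(r)\,\widehat n(t)+C_0\|f\|\,r^{-2}\int_0^tn .
\end{equation}
The last term may be omitted when $r=1$. For $1<p<2$, the Hardy--Littlewood maximal theorem gives
\begin{equation}\label{kry2}
\big\|\,\E|f(\cdot,Z(\cdot))|\,\big\|_{L^p}\le C_p\big(\|f\|+\delta_f(1)\,\|n_Z\|_{L^p}\big).
\end{equation}

Now let $b$ be as in Proposition~\ref{P:reg}. For nonnegative $n,e\in L^p(0,1)$, we claim that
\begin{equation}\label{gron}
n\le e+\K_bn\quad\Longrightarrow\quad\|n\|_{L^p}\le C\|e\|_{L^p}.
\end{equation}
Indeed, choose $r$ so small that the first term in \eqref{max} has norm at most $\frac12\|n\|_{L^p(0,T)}$ in $L^p(0,T)$, for every $T$. Then $u(T):=\|n\|^p_{L^p(0,T)}$ satisfies $u(T)\le C\|e\|_{L^p}^p+C\int_0^Tu$, and Gronwall's lemma applies.

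The next lemma uses the classical device of comparing the maximum and the minimum of two solutions; see Tanaka, Tsuchiya and Watanabe (1974) and Le Gall (1984).

\begin{lem}\label{L:stab}
Let $1<p<2$. Let $Z,Z'$ be processes as above, with the same $x$ and $W$, with drift processes $\beta,\beta'$, and with $n_Z,n_{Z'}\in L^p$. Put
$$e(t):=\E|\beta(t)-b(t,Z(t))|+\E|\beta'(t)-b(t,Z'(t))|.$$
Then $\sup_t\E|Z(t)-Z'(t)|\le C\|e\|_{L^p}$.
\end{lem}

\begin{proof}
Since $Z-Z'$ is absolutely continuous, $Z^+:=Z\vee Z'$ and $Z^-:=Z\wedge Z'$ are of the same form as $Z$. Their drift processes are $(\beta,\beta')$ on $\{Z>Z'\}$ and $(\beta',\beta)$ elsewhere. Let $\mu^\pm,\rho^\pm$ be the associated measures and densities, and let $v(t)$ be the total variation of $\mu^+_t-\mu^-_t$. Then $v\in L^p$, and \eqref{dens} gives
$$v(t)\le e(t)+\int_\R|b(t)|\,|\rho^+_t-\rho^-_t|\le e(t)+\K_bv(t).$$
We conclude by \eqref{gron}, since $\E|Z(t)-Z'(t)|=\E[Z^+(t)-Z^-(t)]\le\int_0^1v$.
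\end{proof}

\subsection{Sufficiency of the two conditions}

\begin{proof}[Proof of Proposition~\ref{P:reg}]
Pathwise uniqueness among regular solutions is Lemma~\ref{L:stab} with $e=0$. Uniqueness in law follows once a regular strong solution has been constructed.

Take $p=3/2$ and $b_m:=b\1_{\{|b|\le m\}}$. By Zvonkin (1974), the equation with the bounded drift $b_m$ has a strong solution $X^m$. The bounds \eqref{kry} and \eqref{gron} yield
\begin{equation}\label{unif}
\|n_{X^m}\|_{L^p}\le C\|b\|.
\end{equation}
The set $\{|b(t)|>m\}$ has measure at most $\|b\|/m$. So \eqref{delta} shows that $\|b-b_m\|\to0$, and then that $\delta_{b-b_m}(1)\to0$. By \eqref{kry2},
\begin{equation}\label{tail}
\lim_{l\uparrow\infty}\,\sup_m\big\|\,\E|(b-b_l)(\cdot,X^m(\cdot))|\,\big\|_{L^p}=0 .
\end{equation}
Lemma~\ref{L:stab} now implies that $X^m$ converges in $L^1(\dx t\otimes\Prob)$. The limit $X$ is progressively measurable in the completed filtration of $W$.

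We have $\|g_t\|_{L^2}=Ct^{-1/4}$ and $\|h_t\|_{L^2}=Ct^{-3/4}$. By \eqref{dens} and \eqref{unif}, the densities of the $X^m$ are thus bounded in $L^{3/2}_tL^2_x$, and the same bound passes to $X$. Approximating $b_l$ in $L^3_tL^2_x$ by continuous functions with compact support, we get $b_l(\cdot,X^m)\to b_l(\cdot,X)$ in $L^1(\dx t\otimes\Prob)$, for each $l$. Together with \eqref{tail} and monotone convergence, this gives $b_m(\cdot,X^m)\to b(\cdot,X)$ in the same space. Hence $X$ has a continuous version that solves \eqref{sde}. Its regularity and \eqref{apriori} follow from \eqref{unif} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ex}(i)]
Let $r\le1$. Distinguishing whether or not $f^*(u)\le u^{-1/2}$, we find
$$\int_0^r\omega_f(u)\frac{\dx u}{u}=\int_0^rf^*(u)\log\frac ru\,\dx u\le4\sqrt r+2\int_{\{|f|>r^{-1/2}\}}|f|\log|f| .$$
Under \eqref{E}, every $b\in\B_\Phi$ thus satisfies $\delta_b(0+)=0$, and Proposition~\ref{P:reg} applies.
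\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:un}(i)]
Since $\Phi(s)/s$ is nondecreasing, we have $s\log s/\Phi(s)\le2\int_{\sqrt s}^s\dx u/\Phi(u)$. So \eqref{U} implies \eqref{E}. By Fubini's theorem,
\begin{equation}\label{fub}
\int_1^\infty\Phi^{-1}(u)\,\frac{\dx u}{u^2}=\int_0^\infty\frac{\dx s}{1\vee\Phi(s)} .
\end{equation}
If $\int\Phi(|b(t)|)\le K$ for all $t$, Jensen's inequality gives $\omega_{b(t)}(r)\le r\,\Phi^{-1}(K/r)$. The kernel of $\K_b$ is then at most $\kappa(s):=C_0s^{-1/2}\Phi^{-1}(Ks^{-1/2})$, which is integrable on $(0,1)$ by \eqref{U} and \eqref{fub}.

Let $X$ be any solution, and let $\tau$ be the first time at which $\int_0^\cdot|b(s,X(s))|\,\dx s$ reaches $N$. Apply \eqref{kry} to the process with drift $\beta(t)=b(t,X(t))\1_{\{t<\tau\}}$. The integrable function $n=\E|\beta|$ satisfies $n\le e+\kappa*n$, where $e(t)=\|b\|t^{-1/2}$. Convolution with $\kappa$ has spectral radius zero on $L^1(0,1)$ and on $L^{3/2}(0,1)$. Iteration therefore gives $n\le\sum_{j\ge0}\kappa^{*j}*e\in L^{3/2}(0,1)$. This bound does not depend on $N$, so $X$ is regular.
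\end{proof}

\section{Steering by a single pulse}\label{S:pulse}

Let $\D:=C_c^\infty((0,1)\times\R)$. For $b\in\D$ we denote the solution of \eqref{sde} by $X^{b,x}$, and we introduce the pseudometric
$$\dist(b,c):=\sup_{x\in\R}\E\Big[1\wedge\sup_{t\le1}\big|X^{b,x}(t)-X^{c,x}(t)\big|\Big].$$

\begin{thm}[{\bf Approximation by pulses}]\label{T:pulse}
There is a constant $C_*$ with the following property. Let $c\in\D$ and $\delta>0$, and let $U$ be a neighborhood of the support of $c$. Then for all sufficiently large $H$ there is $b\in\D$, supported in $U$, such that:
\begin{enumerate}[(i)]
\item $\dist(b,c)\le\delta$;
\item $|b|\le H$, and each $b(t)$ vanishes outside an interval of length $C_*/(H\log H)$.
\end{enumerate}
If $c$ is nonnegative, so is $b$.
\end{thm}

\begin{rem}
The width in (ii) is optimal up to the value of $C_*$. For pulses of height $H$ and width $\gamma/(H\log H)$, we have $\|b\|\le\gamma/\log H$, and $\delta_b(1)\le2\gamma$ for large $H$. If $\gamma$ is below a universal constant, \eqref{kry2} with $f=b$ gives $\dist(b,0)\le C/\log H$. Brownian motion is then the only possible limit. \qed
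\end{rem}

We prove the theorem at the end of this section.

\subsection{Basic properties of the displacement}

Let $b\ge0$ be smooth, with compact support in $(0,T)\times\R$. As in Doss (1977), Sussmann (1978), and Karatzas and Ruf (2016), we subtract the noise and argue path by path. The function $A(t)=X^{b,x}(t)-x-W(t)$ solves the ordinary equation $A'(t)=b(t,x+A(t)+W(t))$. We call $A_x:=A(T)$ the \emph{displacement}, and put
$$a(x):=\E A_x,\qquad\M(b):=\int_\R a(x)\,\dx x .$$
We call $\M(b)$ the \emph{yield} of $b$. By comparison for ordinary equations, $X^{b,x}$ is nondecreasing in $x$ and in $b$. In particular $a$ is nondecreasing in $b$.

If $b$ vanishes for $|x|>w$, then with $W^*:=\sup_{t\le T}|W(t)|$ we have
\begin{equation}\label{path}
0\le A_x\le2(w+W^*)\,\1_{\{|x|\le w+W^*\}} .
\end{equation}
Indeed, if $|x|>w+W^*$ then $x+W$ never meets the support. Otherwise, $A$ can increase only while $x+A+W\le w$.

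The yield is invariant under translations in space and in time. For the rescaled drift $b^\eps(t,x):=\eps^{-1}b(t/\eps^2,x/\eps)$ we have
$$\|b^\eps\|=\|b\|,\qquad\M(b^\eps)=\eps^2\M(b).$$

Two positive measures describe the yield. The \emph{forward measure} is $\nu:=\int\nu^x\,\dx x$, where
$$\nu^x(\dx u,\dx z):=b(u,z)\,\Prob(X^{b,x}(u)\in\dx z)\,\dx u$$
has mass $a(x)$. Next, let $a(t,y)$ be the expected displacement after time $t$ of the solution started at $(t,y)$. It solves $\partial_ta+\frac12\partial_y^2a+b\,(1+\partial_ya)=0$, and $1+\partial_ya\ge0$ because the flow is increasing. So the \emph{backward measure} $\widetilde\nu:=b\,(1+\partial_ya)\,\dx t\,\dx y$ is positive, and
\begin{equation}\label{back}
a(s,x)=\int_{\{t>s\}}g_{t-s}(y-x)\,\widetilde\nu(\dx t,\dx y).
\end{equation}
Both $\nu$ and $\widetilde\nu$ are carried by the support of $b$, and both have mass $\M(b)$. The restriction of $\widetilde\nu$ to $\{t>s\}$ depends only on the values of $b$ after time $s$.

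\begin{lem}\label{L:two}
If $b_1$ is supported in $\{t<s\}$ and $b_2$ in $\{t>s\}$, then
$$\M(b_1+b_2)=\M(b_1)+\M(b_2)+\iint h_{t-u}(y-z)\,\nu_1(\dx u,\dx z)\,\widetilde\nu_2(\dx t,\dx y).$$
\end{lem}

\begin{proof}
By the Markov property, the expected displacement from $x$ equals $a_1(x)+\E f(X^{b_1,x}(s))$, where $f=a_2(s,\cdot)$. Apply \eqref{duh} and integrate in $x$. By \eqref{back} we have $\int f=\M(b_2)$ and $(G_{s-u}f')(z)=\int h_{t-u}(y-z)\,\widetilde\nu_2(\dx t,\dx y)$.
\end{proof}

\subsection{The renormalization step}

A \emph{block of radius $w$} is a nonnegative element of $\D$ that vanishes for $|x|>w$.

\begin{prop}\label{P:step}
There are constants $R>1$ and $c_1,M_0\in(0,1)$, with $R^2$ an integer, for which the following holds. For every block $B$ of radius $1$ and yield $M\le M_0$, there are points $y_i$ with $|y_i|\le1-1/R$ such that the block
$$\sum_{i=0}^{R^2-1}B^{1/R}\big(t-i/R^2,\,x-y_i\big),$$
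again of radius $1$, has yield at least $M+c_1M^2$.
\end{prop}

\begin{proof}
We first increase the yield, and then restore the radius at a smaller cost. All constants in this proof are universal.

\smallskip\noindent
{\sl Sweeping:} Put $b_j(t,x):=B(t-j,\,x-3(j-1))$ for $j=0,1,2$. Each of these drifts lies to the right of the preceding ones, at distance at least one. Moreover $0<h_s(z)\le C$ for $s>0$ and $z\ge1$. Lemma~\ref{L:two} gives $2M\le\M(b_1+b_2)\le2M+CM^2$.

We apply the lemma again, now to $b_0$ and $b_1+b_2$. The backward measure of $b_1+b_2$ gives mass $M$ to the support of $b_2$. Between the supports of $b_0$ and $b_2$ we have $t-u\in[1,3]$ and $y-z\in[4,8]$, and there $h\ge3c_0$ for some $c_0>0$. Hence $b:=(b_0+b_1+b_2)^{1/\sqrt3}$ is a block of radius $3$. If $M$ is small, its yield $M'$ satisfies
\begin{equation}\label{sweep}
M+c_0M^2\le M'\le2M .
\end{equation}

\smallskip\noindent
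{\sl Scattering:} Let $L$ be a positive integer and $n:=(L+3)^2\le16L^2$. Let $\psi$ be a smooth even probability density supported in $[-L,L]$, with $\|\psi^{(j)}\|_\infty\le CL^{-1-j}$ for $j\le2$. Take independent variables $Y_k$ with density $\psi$, independent of $W$, and put
$$b^Y(t,x):=\sum_{k=0}^{n-1}b(t-k,x-Y_k),\qquad S:=\E\,\M(b^Y).$$
The number $S$ is finite by \eqref{path}. In what follows, $a,\nu^\xi,\nu,\widetilde\nu$ refer to $b$.

Averaged over the $Y_k$, the solution at integer times is a Markov chain. By \eqref{duh}, its transition operator is $P=G_1+Q$, where
$$Qf(x):=\int\dx\xi\;\psi(x-\xi)\int\nu^\xi(\dx u,\dx z)\,(G_{1-u}f')(x-\xi+z).$$
The mean displacement in one step from $x$ is $\phi(x):=(\psi*a)(x)$. Thus $\int\phi=M'$ and $S=\sum_{k<n}\int P^k\phi$. We note that
\begin{equation}\label{Q}
|Qf|\le\|f'\|_\infty\,\phi,\qquad\|(Qf)'\|_\infty\le M'\big(\|\psi'\|_\infty\|f'\|_\infty+\|\psi\|_\infty\|f''\|_\infty\big).
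\end{equation}
For integrable $f\in C_b^1$, telescoping gives
$$\int P^kf=\int f+\sum_{l<k}\int P^lQG_{k-1-l}f .$$
We use this identity first for $f=\phi$, and then for $f=f_j:=QG_j\phi$. By \eqref{Q} we have $\|f_j'\|_\infty\le CM'^2L^{-4}$, and
$$\Big|\int P^lf_j-\int f_j\Big|\le\|f_j'\|_\infty\sum_{i<l}\int P^i\phi\le CM'^2L^{-4}S,\qquad l<n .$$
With $\Psi:=\psi*\psi$, the representation \eqref{back} gives
$$\int f_j=\iint(G_{1-u+j+t}\Psi')(z-y)\,\nu(\dx u,\dx z)\,\widetilde\nu(\dx t,\dx y).$$
Each function $G_s\Psi'$ is odd, with derivative bounded by $CL^{-3}$, and here $|z-y|\le6$. So $|\int f_j|\le CM'^2L^{-3}$. Summing over the at most $n^2$ pairs $l<k<n$, we arrive at
$$S\ge nM'-CnM'^2/L-CM'^2S .$$
Consequently $S/n\ge M'-CM'^2(1/L+M')$.

Some realization of the $Y_k$ satisfies $\M(b^Y)\ge S$. For this realization, $(b^Y)^{1/\sqrt n}$ has the required form, with $R=\sqrt3\,(L+3)$. By \eqref{sweep}, its yield is at least
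$$M+c_0M^2-4CM^2(1/L+2M).$$
It remains to take $L$ large, $M_0$ small, and $c_1:=c_0/2$.
\end{proof}

\begin{cor}\label{C:amp}
There is a constant $C_1$ such that, for every $m\in(0,1/4]$, there exist $\Lambda\in[1,e^{C_1/m}]$ and a block $B$ of radius $1$ with the following properties: $\M(B)\ge M_0$, $\,B\le m\Lambda$, and each $B(t)$ vanishes outside an interval of length $2/\Lambda$.
\end{cor}

\begin{proof}
Start from a block $m\chi(t)\zeta(x)$ of radius $1$, where $0\le\chi,\zeta\le1$, $\int\chi\ge1/2$, and $\zeta=1$ on $[-3/4,3/4]$. Its displacement is at most $1/4$. So $\zeta(X(t))=1$ whenever $|x+W(t)|\le1/2$, and the yield is at least $m/2$.

Apply Proposition~\ref{P:step} repeatedly, until the yield is at least $M_0$. Each step lowers the reciprocal of the yield by at least $c_1/2$, so the number of steps is $N\le1+4/(c_1m)$. Each step multiplies the height by $R$, and divides by $R$ the length of the interval that carries the drift at a given time. We take $\Lambda=R^N$.
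\end{proof}

\subsection{Imitating a smooth drift}

\begin{lem}\label{L:place}
Fix $c\in\D$ and $w,\underline M>0$ with $\|c\|\le\underline M$. For every block $B$ of radius $w$ and yield $M\ge\underline M$, and every small $\eps>0$, there is $b\in\D$ with the following properties.
\begin{enumerate}[(i)]
\item On each time slot $[k\eps^2,(k+1)\eps^2]$, the drift $b$ is zero, or a translate of $B^\eps(t,x)$, or a translate of $-B^\eps(t,-x)$. The last case does not occur if $c\ge0$.
\item The support of $b$ lies within distance $(w+1)\eps$ of that of $c$.
\item As $\eps\downarrow0$ we have $\dist(b,c)\to0$, uniformly in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants here depend only on $c$, $w$ and $\underline M$. Put $t_k:=k\eps^2$. Independently for each slot, and independently of $W$, draw a point $Y_k$ from the sub-probability density $|c(t_k,\cdot)|/M$. With the remaining probability, leave the slot empty. At $(t_k,Y_k)$ place $B^\eps(t,x)$ if $c(t_k,Y_k)>0$, and $-B^\eps(t,-x)$ otherwise. Then (i) and (ii) hold.

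Let $X$ be the solution from $x$ with this random drift, and let $D_k$ be its signed displacement during slot $k$. Condition on the Brownian path up to $t_k$ and on the earlier draws, and write $z=X(t_k)$. The conditional mean of $D_k$ is
$$\frac{\eps^2}{M}\int\big[c^+(t_k,z-\eps\xi)-c^-(t_k,z+\eps\xi)\big]a(\xi)\,\dx\xi=\eps^2c(t_k,z)+O(\eps^3),$$
and its conditional second moment is at most
$$\frac{2\eps^3\|c\|_\infty}{M}\int\E A_\xi^2\,\dx\xi=O(\eps^3).$$
We have used \eqref{path} to bound $\int(|\xi|\,a(\xi)+\E A_\xi^2)\,\dx\xi$ uniformly in $B$.

The process $X-x-W-\int_0^\cdot c(s,X(s))\,\dx s$ is therefore the sum of four terms:
\begin{itemize}
\item the martingale formed by the centered $D_k$, whose total variance is $O(\eps)$;
\item a bias of size $O(\eps)$;
\item the displacement in the current slot, which is at most $(\sum_kD_k^2)^{1/2}$ because the drift has one sign on each slot;
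\item a Riemann sum error, at most $C\eps^2+C\sum_k\int_{t_k}^{t_{k+1}}(|W(s)-W(t_k)|+|D_k|)\,\dx s$.
\end{itemize}
Each has expected supremum $O(\sqrt\eps)$. Gronwall's lemma gives $\E\sup_t|X(t)-X^{c,x}(t)|\le C\sqrt\eps$, for every $x$.

Now fix $\gamma>0$. Choose $K$ so large that, for $|x|>K$, the path $x+W$ avoids all the supports involved with probability at least $1-\gamma$. On that event both solutions equal $x+W$. Let $F$ be a finite grid of mesh at most $\gamma$ in $[-K,K]$ that contains the endpoints. Some realization $b$ of the random drift satisfies
$$\sum_{x\in F}\E\sup_t|X^{b,x}(t)-X^{c,x}(t)|\le C\,|F|\sqrt\eps .$$
The solution $X^{b,x}$ is monotone in $x$, and $X^{c,x}$ is Lipschitz in $x$. Hence $\dist(b,c)\le C|F|\sqrt\eps+C\gamma$. Letting $\gamma$ tend to zero slowly enough with $\eps$, we obtain (iii).
\end{proof}

\subsection*{The proof of Theorem~\ref{T:pulse}}

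Suppose first that $\|c\|\le M_0$. For large $H$, take $B$ and $\Lambda$ from Corollary~\ref{C:amp} with $m=2C_1/\log H$, so that $\Lambda\le\sqrt H$. Apply Lemma~\ref{L:place} with $w=1$, $\underline M=M_0$, and $\eps=m\Lambda/H\le H^{-1/2}$. The resulting drift is bounded by $m\Lambda/\eps=H$. At each time it is carried by an interval of length
$$\frac{2\eps}{\Lambda}=\frac{4C_1}{H\log H}.$$
Since $\eps\to0$ as $H\to\infty$, the theorem holds in this case, with $C_*=4C_1$.

For general $c$, choose a positive integer $k$ with $kM_0/2\ge\|c\|$. Take $B$ from Corollary~\ref{C:amp} with $m\le M_0/(2k)$, and set $\widetilde B(t,x):=\sum_{i=1}^kB(t,x-iD)$. Then $\|\widetilde B\|\le2km\le M_0$. By comparison, the expected displacement of $\widetilde B$ from $x$ is at least $\max_ia(x-iD)$. So, for large $D$,
$$\M(\widetilde B)\ge k\int_{-D/2}^{D/2}a\ge kM_0/2 .$$
Lemma~\ref{L:place}, applied to $\widetilde B$, gives $c'\in\D$ supported in the interior of $U$, with $\|c'\|\le M_0$ and $\dist(c',c)\le\delta/2$. It is nonnegative if $c$ is. We conclude by applying the first case to $c'$. \qed

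\section{Counterexamples}\label{S:counter}

\subsection{An equation without solutions}

\begin{proof}[Proof of Theorem~\ref{T:ex}(ii)]
Since \eqref{E} fails, there is $K$ such that $\Phi(H)\le KH\log H$ for arbitrarily large values of $H$. For $k\ge1$ put $t_k:=2^{-k}$ and $I_k:=(t_{k+1},t_k)$. Choose nonnegative functions $\chi_k\in C_c^\infty(I_k)$ and $\zeta_k\in C_c^\infty(\R)$, with $\int\chi_k=2k+2$ and $\zeta_k=1$ on $[-k-1,k+3]$. Set $c_k:=\chi_k\zeta_k$. If the oscillation of $W$ on $I_k$ is at most one, then the flow of $c_k$ over $I_k$ carries the point $-k$ to a point of $[k+1,\infty)$.

Fix $\eta>0$. Apply Theorem~\ref{T:pulse} to $c_k$, with time origin $t_{k+1}$ and with $\delta=2^{-k}$. We use a height $H_k$ that satisfies both $\Phi(H_k)\le KH_k\log H_k$ and $C_*/\log H_k\le\eta2^{-k}$. We obtain $b_k\ge0$, supported in $I_k\times\R$, with
$$\|b_k\|\le\eta2^{-k},\qquad\sup_t\int\Phi(b_k(t))\le\Phi(H_k)\,\frac{C_*}{H_k\log H_k}\le KC_* .$$
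The sum $b:=\sum_kb_k$ belongs to $\B_\Phi\cap C([0,1];L^1)$, is smooth for $t>0$, and has $\|b\|\le\eta$.

By the Borel--Cantelli lemma, almost surely and for all large $k$, the flow of $b$ over $I_k$ carries $-k$ into $[k,\infty)$. By monotonicity it carries all of $[-k,\infty)$ there. A solution on $[0,T]$ must follow this flow on $I_k$ for large $k$, because $b$ is smooth on these intervals. Being continuous at zero, it satisfies $X(t_{k+1})\ge-k$ for large $k$. Hence $X(t_k)\ge k$ for large $k$, which contradicts continuity at zero.
\end{proof}

\subsection{An equation with two solutions}

Here we nest blocks inside one another, and insert a weak pulse at every generation. A strong block placed at depth $N$ keeps all the yields above $M_0$. As $N\to\infty$, its own share of the displacement disappears, but its effect survives.

\begin{proof}[Proof of Theorem~\ref{T:un}(ii)]
We proceed in four steps.

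\smallskip\noindent
{\sl Step 1: Reproducing a yield.} By \eqref{path}, there is a bounded integrable function $\overline a$ such that $a\le\overline a$ for all blocks of radius $1$. Put
$$\overline M:=\int\overline a,\qquad\theta:=\frac1{1+c_1M_0},\qquad\eps_0:=\frac1R\sqrt{\theta M_0/\overline M}.$$
Consider the compact set of parameters $\lambda=(\eps,y_0,\dots,y_{R^2-1})$ with $\eps_0\le\eps\le\sqrt\theta/R$ and $|y_i|\le1-\eps$. For such $\lambda$, define
$$(\mathcal S_\lambda B)(t,x):=\sum_{i=0}^{R^2-1}B^\eps\big(t-i\theta/R^2,\,x-y_i\big).$$
This maps blocks of radius $1$ to blocks of radius $1$ that vanish for $t\ge\theta$.

If $\M(B)\ge M_0$, then $\M(\mathcal S_\lambda B)\ge M_0$ for some $\lambda$. To see this, rescale $B$ by the factor $\sqrt{M_0/\M(B)}$, so that its yield becomes $M_0$. Then apply Proposition~\ref{P:step}, and rescale the result by $\sqrt\theta$.

\smallskip\noindent
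{\sl Step 2: The drift.} The numbers $\overline m_k:=\eps_0^k\,\Phi^{-1}(\eps_0^{-k})$, $k\ge0$, are nonincreasing. Since \eqref{U} fails, their sum diverges, by \eqref{fub}. By Cauchy condensation, so does the sum of $u_k:=\overline m_k\wedge(k+1)^{-1}$. For $0<\eta\le u_0$ we set
$$m_k:=\frac{\eta\,u_k}{u_0+\dots+u_k}.$$
Then $m_k\le\eta\wedge\overline m_k$ and $km_k\to0$, while $\sum_km_k=\infty$ by the Abel--Dini theorem.

Fix a nonzero block $\varphi\le1$ of radius $1$, supported in $\{t>\theta\}$. Given $N$, let $B^N_N$ be a block of radius $1$ with yield at least $M_0$; Corollary~\ref{C:amp} provides one. For $k=N-1,\dots,0$, define
$$B^N_k:=\mathcal S_{\lambda^N_k}B^N_{k+1}+m_k\varphi .$$
By Step 1 and comparison, we can choose each $\lambda^N_k$ so that $\M(B^N_k)\ge M_0$. Thus $B^N_0$ is the sum of the \emph{generations}
$$b^N_k:=\mathcal S_{\lambda^N_0}\cdots\mathcal S_{\lambda^N_{k-1}}(m_k\varphi),\qquad k<N,$$
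and of a last generation, numbered $N$, which consists of copies of $B^N_N$. Different generations act at different times. Along a subsequence, $\lambda^N_k$ converges for every $k$. Then $b^N_k$ converges uniformly to a function $b_k$ of the same form. We set $b:=\sum_kb_k$.

For each $t$, either $b(t)=0$, or there are $k$ and $r\in[\eps_0^k,1]$ such that $b(t)$ is at most $m_k/r$ and is carried by an interval of length $2r$. Hence $\|b\|\le2\eta$. Since $r\,\Phi(m_k/r)$ is nonincreasing in $r$, we also have
$$\int\Phi(b(t))\le2\eps_0^k\,\Phi(\overline m_k\eps_0^{-k})=2 .$$
So $b\in\B_\Phi$. Furthermore,
$$\delta_b(r)\le\sup_k\,m_k\int_0^r\big(2\wedge u\eps_0^{-k}\big)\frac{\dx u}{u},\qquad 0<r\le1 .$$
The $k$-th integral is at most $C(k+1)$, and tends to zero with $r$. As $km_k\to0$, we get $\delta_b(0+)=0$, uniformly in $\eta$. For every $x$, Proposition~\ref{P:reg} thus provides a regular strong solution $X^\circ$, with
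\begin{equation}\label{small}
\E X^\circ(1)-x\le C\eta,
\end{equation}
where $C$ depends neither on $x$ nor on $\eta$.

\smallskip\noindent
{\sl Step 3: The share of the deep generations.} Let $S$ be a block of radius $1$ that vanishes for $t\ge\theta$, and let $m\in[0,1]$. Let $X$ be the solution with drift $S+m\varphi$, from an arbitrary point. We claim that, for some $c_2>0$ depending only on $\varphi$,
\begin{equation}\label{share}
\E\int_0^1m\varphi(t,X(t))\,\dx t\ \ge\ c_2\,m\;\E\int_0^1S(t,X(t))\,\dx t .
\end{equation}
Let $\sigma$ be the first time at which $|X|\le1$. The drift $S$ causes no displacement unless $\sigma\le\theta$. On that event, condition on the past up to $\sigma$, and put $V:=\sup_{\sigma\le t\le\theta}|W(t)-W(\sigma)|$. The argument for \eqref{path} shows that the displacement due to $S$ is at most $2(1+V)$, so its conditional mean is bounded. With conditional probability bounded away from zero we have $V\le1$, and then $|X(\theta)|\le6$. From any such position, $\E\int_\theta^1\varphi(t,X(t))\,\dx t$ is bounded away from zero, uniformly in $m\in[0,1]$, by Girsanov's theorem. This proves \eqref{share}.

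Now let $X^N$ be the solution with drift $B^N_0$ from $x$. Let $D^N_k$ be its expected displacement due to generations $k,\dots,N$. We apply \eqref{share}, after rescaling, to every copy of $B^N_k$, conditionally on the position at the initial time of that copy. Summation gives $D^N_k-D^N_{k+1}\ge c_2m_kD^N_{k+1}$ for $k<N$. Therefore
\begin{equation}\label{deep}
D^N_k\le\gamma_k:=\|\overline a\|_\infty\prod_{j<k}(1+c_2m_j)^{-1},\qquad k\le N .
\end{equation}
Since $\sum_jm_j=\infty$, we have $\gamma_k\to0$.

\smallskip\noindent
{\sl Step 4: The second solution.} Choose $\alpha>0$, independent of $\eta$, such that $\int(\overline a\wedge\alpha)<M_0$. The expected displacements $a^N$ of $B^N_0$ satisfy $a^N\le\overline a$ and $\int a^N\ge M_0$. By Fatou's lemma there is a point $x$ with $\limsup_Na^N(x)>\alpha$. We fix this point and pass to a further subsequence along which $a^N(x)>\alpha$.

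For $k\le N$, the process
$$X^N-x-W-\int_0^\cdot\sum_{j<k}b^N_j(s,X^N(s))\,\dx s$$
starts at zero and is nondecreasing. By \eqref{deep}, its terminal mean is at most $\gamma_k$. For fixed $k$, the integrand is bounded uniformly in $N$. Hence the laws of $(X^N,W)$ are tight. Let $(X,W)$ be a limit point. Then $W$ is a Brownian motion in the filtration generated by the pair. Moreover,
$$X-x-W-\int_0^\cdot\sum_{j<k}b_j(s,X(s))\,\dx s$$
starts at zero and is nondecreasing, with terminal mean at most $\gamma_k$. Letting $k\uparrow\infty$ and using monotone convergence, we see that $X$ is a solution of \eqref{sde} with drift $b$.

By \eqref{path}, the variables $X^N(1)$ are uniformly integrable. Thus $\E X(1)-x\ge\alpha$. If $\eta$ was chosen so that $C\eta<\alpha$ in \eqref{small}, then $X$ and $X^\circ$ have different laws.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
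\item Bass, R.~F. and Chen, Z.-Q. (2003). Brownian motion with singular drift. \emph{Ann. Probab.} 31, 791--817.
\item Butkovsky, O. and Gallay, S. (2023). Weak existence for SDEs with singular drifts and fractional Brownian or L\'evy noise beyond the subcritical regime. arXiv:2311.12013.
\item Doss, H. (1977). Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 99--125.
\item Engelbert, H.-J. and Schmidt, W. (1991). Strong Markov continuous local martingales and solutions of one-dimensional stochastic differential equations, III. \emph{Math. Nachr.} 151, 149--197.
\item Jansons, K.~M. and Lythe, G.~D. (1998). Stochastic Stokes drift. \emph{Phys. Rev. Lett.} 81, 3136--3139.
\item Jin, P. (2017). Brownian motion with singular time-dependent drift. arXiv:1710.05227.
\item Karatzas, I. and Ruf, J. (2016). Pathwise solvability of stochastic integral equations with generalized drift and non-smooth dispersion functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 915--938.
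\item Kinzebulatov, D. (2025). Parabolic equations and SDEs with time-inhomogeneous Morrey drift. \emph{NoDEA} 32, Paper No.~117.
\item Krylov, N.~V. (2020). On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$. \emph{Ukra\"\i n. Mat. Zh.} 72, 1232--1253.
\item Krylov, N.~V. and R\"ockner, M. (2005). Strong solutions of stochastic equations with singular time dependent drift. \emph{Probab. Theory Related Fields} 131, 154--196.
\item Le Gall, J.-F. (1984). One-dimensional stochastic differential equations involving the local times of the unknown process. \emph{Lecture Notes in Math.} 1095, 51--82.
\item Luo, D. and Zhao, G. (2026). Strong solvability and its failure for critical SDEs. arXiv:2610.41128.
\item R\"ockner, M. and Zhao, G. (2023). SDEs with critical time dependent drifts: weak solutions. \emph{Bernoulli} 29, 757--784.
\item Sussmann, H.~J. (1978). On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6, 19--41.
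\item Tanaka, H., Tsuchiya, M. and Watanabe, S. (1974). Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.} 14, 73--92.
\item Veretennikov, A.~Yu. (1981). On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} 39, 387--403.
\item Zvonkin, A.~K. (1974). A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR Sb.} 22, 129--149.
\end{list}

\end{document}
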